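\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\mst}{\omega(MST)}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Fault-Tolerant Spanners in Every Dimension:\\ Optimal Degree and Optimal Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fault-tolerant (FT) spanners were introduced in STOC'98 by Levcopoulos et al.\ \cite{LNS98}. For doubling metrics, the degree needed to tolerate $k$ faults was reduced first to $O(k^2)$ \cite{CLN12a,Sol12} and then to $O(k)$ \cite{Sol14,LST23}. These bounds hide a factor exponential in the doubling dimension $d$. They leave open how small the degree can really be, and what stretch is then attainable.

We answer both questions for all metrics. Every finite metric of doubling dimension $d$ has, for every $k\ge0$, a $k$-FT spanner with degree at most $2k+3$ and stretch $t=O(1+d/\log(k+2))$. Once $k$ exceeds an absolute constant, the degree is at most $2k+2$. The lightness is $O((k+1)^2+(k+1)^{3/2}t)$. All hidden constants are independent of the dimension.

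Degree $2k+2$ is necessary for any bounded stretch, even on the line. The stretch is optimal up to a constant factor for spanners of this degree, even if no faults occur. The lightness is optimal when $d=O(1)$ or $k\ge d^2$. Since $d\le\log n$, every $n$-point metric has a $k$-FT spanner with degree $2k+3$ and stretch $O(\log n/\log(k+2))$. The case $k=0$ gives degree $3$ with stretch and lightness $O(d)$.
\end{abstract}

\section{Introduction}
Let $M=(P,\delta)$ be an $n$-point metric. In a graph $H$ on $P$, an edge $(x,y)$ has weight $\delta(x,y)$. We say that $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if any two points $x,y$ are joined by a path of weight at most $t\cdot\delta(x,y)$. It is a \emph{$k$-FT $t$-spanner}, where $0\le k\le n-2$, if this remains true for the surviving points after any set of at most $k$ points is deleted. The \emph{degree} of $H$ is its maximum degree, and its \emph{lightness} is its total weight divided by the weight $\mst$ of a minimum spanning tree of $M$. We denote the doubling dimension of $M$ by $d$.\footnote{This is the least $d\ge1$ such that $2^d$ balls of radius $r/2$ suffice to cover any ball of radius $r$. Every $n$-point metric has $d\le\log n$, and subsets of $\mathbb R^m$ have $d=O(m)$. Logarithms are in base 2 unless stated otherwise.}

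Levcopoulos, Narasimhan and Smid \cite{LNS98} built Euclidean $k$-FT $(1+\eps)$-spanners with degree and lightness $2^{O(k)}$. Czumaj and Zhao \cite{CZ03} improved these bounds to $O(k)$ and $O(k^2)$. For doubling metrics, Chan, Li and Ning \cite{CLN12a} obtained degree $O(k^2)$. Solomon \cite{Sol12}, improving on \cite{CLN12}, combined this degree with lightness $O(k^2\log n)$ and hop-diameter $O(\log n)$, and later reduced the degree to $O(k)$ \cite{Sol14}. Le, Solomon and Than \cite{LST23} achieved degree $\eps^{-O(d)}k$ together with lightness $\eps^{-O(d)}k^2$.

Thus the known degree bounds have the form $2^{O(d)}k$, even for constant $\eps$. They do not determine how many faults a network with a prescribed degree can tolerate, and they are vacuous when $d$ is logarithmic. The exact threshold is known for $k=0$ in fixed Euclidean dimension: following Salowe \cite{Sal94}, Das and Heffernan \cite{DH96} showed that degree $3$ suffices for constant stretch.

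In high dimension, the known tradeoffs concern size and lightness. Following Har-Peled, Indyk and Sidiropoulos \cite{HIS13}, Filtser and Neiman \cite{FN22} constructed $O(t)$-spanners with $O(2^{d/t}n\log n\log t)$ edges and lightness $O(2^{d/t}t\log^2n)$; see also \cite{Fil23,LS23}. These come with no bound on the degree and no fault-tolerance. The construction of Bodwin and Patel \cite{BP19}, which applies to general graphs, gives $k$-FT $(2t-1)$-spanners with $O(k^{1-1/t}n^{1+1/t})$ edges. This bound reaches $O(kn)$ only for $t=\Omega(\log(n/k))$.

We show (Theorem \ref{main}) that every metric has a $k$-FT spanner with
\[
\text{degree } 2k+3,\qquad \text{stretch } t=O\Big(1+\frac d{\log(k+2)}\Big),\qquad \text{lightness } O\big((k+1)^2+(k+1)^{3/2}t\big).
\]
For all $k$ above an absolute constant $k_0$ the degree is $2k+2$. By the lower bounds in Section \ref{lower}, the degree is exactly optimal for $k=0$ and for $k\ge k_0$, and is within $1$ of optimal otherwise. For this degree, the stretch is optimal up to a constant factor for all $k$ and $d$. In other words, tolerating $\Delta/2-O(1)$ faults costs only a constant factor in the worst-case stretch of spanners with degree $\Delta$, while tolerating $\Delta/2$ faults is impossible.

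For constant $d$, this extends the theorem of Das and Heffernan to any number of faults and to doubling metrics, with stretch independent of $k$ and with optimal lightness. For an arbitrary metric and $k=n^{\Omega(1)}$, it gives constant stretch with degree $2k+2$. To our knowledge the result is new even without faults. For $1\le t\le d$ we get stretch $O(t)$, degree $O(2^{d/t})$ and lightness $O(2^{d/t}t)$ (Theorem \ref{basic}). This removes all dependence on $n$ from the sparsity and lightness bounds of \cite{FN22}, and bounds the maximum degree as well.

Our constants are large, and the spanners do not have stretch $1+\eps$. They can be built in polynomial time, but we claim neither the near-linear running time of \cite{Sol12,Sol14,LST23} nor a bound on the hop-diameter.

\sub{1.1 ~New and Known Techniques.}
Consider a single distance scale and constant degree. Ball growing \cite{Awe85} stops when a ball expands slowly, which may happen only after it contains $2^{\Theta(d\log d)}$ points. A bounded-degree tree on such a ball is too deep. We therefore remove only balls with $2^{O(d)}$ points. Every remaining point has many points nearby, and we use these as endpoints for the $2^{O(d)}$ edges that its neighborhood needs. Both parts rely on one observation: a cell with $2^\ell$ points can be crossed at cost $O(\ell)$, and it can act as a vertex of degree $2^\ell$. A tree of such cells thus reaches $N$ destinations at cost $O(\ell+\log N)$.

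To combine the scales we use a hierarchy of nets and move its nodes to nearby points, in the spirit of \cite{CGMZ05,GR08}. As with the light net-forest of \cite{LST23}, only a light part of the hierarchy is kept. We find it by a short potential argument, which is a constant-stretch relative of the methods of \cite{BLW19,LS23}.

For fault-tolerance, replacing an edge by a matching of size $k+1$ is standard \cite{Sol14}, and so is taking the $(k+1)$-st power of a path, which has degree $2k+2$. The obstacle is that two points with few others near them must be adjacent. These edges need not follow any path, and the power of a path leaves no room for them. We let each such edge replace one edge at \emph{each} of its endpoints. We also rewire the beginning of each path, which frees $\Omega(k)$ units of degree at $k+1$ points for the matchings.

\sub{1.2 ~Preliminaries.}
All hidden constants are absolute, and $B(x,r)$ denotes a closed ball. We often use the following packing bound: a ball of radius $O(r)$ can be covered by $2^{O(d)}$ sets of diameter less than $r$. The next lemma is a standard greedy selection.

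\begin{lemma}\label{hubs}
Let $U\subseteq P$ and $2\le\mu\le|U|$. For $x\in U$, let $\rho(x)$ be the least radius of a ball around $x$ that contains at least $\mu$ points of $U$. Then $|\rho(x)-\rho(y)|\le\delta(x,y)$, and there is a set of \emph{hubs} in $U$ such that:
\begin{enumerate}
\item every $x\in U$ has a hub $h$ with $\rho(h)\le\rho(x)$ and $\delta(x,h)\le4\rho(x)$;
\item the balls $B(h,2\rho(h))$ around the hubs are pairwise disjoint;
\item $\rho(y)\ge\rho(h)/2$ for every hub $h$ and every $y\in U\cap B(h,2\rho(h))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the triangle inequality. Scan $U$ by nondecreasing $\rho$, and make $x$ a hub unless an earlier hub is within distance $4\rho(x)$. This gives 1 and 2. If $y$ violated 3, then its hub would precede $h$ and be within distance $2\rho(h)+4\rho(y)<4\rho(h)$ of $h$.
\end{proof}

\section{The Fault-Free Spanner Construction}
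Throughout this section $b\ge2$ is an integer and $\tau=1+d/\log b$, so that $2^d\le b^\tau$. We construct an $O(\tau)$-spanner with degree $O(b)$.

\sub{2.1 ~A Single Scale.}
Let $V\subseteq P$ have pairwise distances at least $1$, and let $\Gamma$ be the graph on $V$ that joins all pairs at distance at most $6$. By packing, $\Gamma$ has degree $b^{O(\tau)}$. Our goal is to replace every edge of $\Gamma$ by a path of weight $O(\tau)$. Put $S=b^{\lceil C\tau\rceil}$, where $C$ is a constant fixed below.

For a nonempty $A\subseteq V$ write $\ell(A)=1+\log_b|A|$. We call $A$ a \emph{cell} if $|A|\le S$ and $\Gamma[A]$ has a rooted spanning tree of depth $O(\ell(A))$. A \emph{team} is a collection of $b^{O(\tau)}$ cells for which there is a point $z$, its \emph{anchor}, such that each cell $A$ of the team is within distance $O(\ell(A))$ of $z$.

We need the following rounding theorem of Lenstra, Shmoys and Tardos.

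\begin{theorem}[\cite{LST90,ST93}]\label{round}
Suppose that jobs of nonnegative sizes are divided fractionally among machines. Then each job can be given wholly to a machine that held a positive fraction of it, so that the load of every machine grows by at most the size of the largest job of which it held a positive fraction.
\end{theorem}

\begin{lemma}\label{teams}
Suppose that $V$ is partitioned into cells, and that we are given teams such that each cell $A$ belongs to $O(b|A|)$ of them. Then there is a graph on $V$ with degree $O(b)$ and edges of weight $O(\tau)$, in which any two points of one cell, or of cells in one team, are at distance $O(\tau)$.
\end{lemma}
\begin{proof}
We first wire each cell $A$. For a vertex $x$ of its spanning tree, let $y_1,y_2,\ldots$ be the children of $x$ by nonincreasing subtree size. Replace the star from $x$ to its children by a $b$-ary tree rooted at $x$ and filled level by level with $y_1,y_2,\ldots$. Each new edge has weight at most $12$, and each degree is at most $2b+1$. The child $y_j$ is $O(1+\log_bj)$ edges away from $x$, and $j\le{\rm size}(x)/{\rm size}(y_j)$. These logarithms telescope along a path from the root. Hence any two points of $A$ are now at distance $O(\ell(A))=O(\tau)$.

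Say that $A$ has \emph{rank} $j$ if $2^j\le\ell(A)<2^{j+1}$, and put $f_j=b^{2^j}$. For such a cell $f_j\le b|A|$. Consider a team with $n_j\ge1$ cells of rank $j$. Take an abstract rooted tree whose leaves are these cells, whose internal nodes have between $2$ and $f_j$ children, and whose depth is at most $\lceil\log_{f_j}n_j\rceil=O(1+\tau/2^j)$.

View each internal node as a job whose size is its number of children, and divide it equally among the $n_j$ cells. Each cell then gets load less than $2$ from the team. Apply Theorem \ref{round} to all the jobs of all teams at once. Every internal node is now hosted by a cell of its own team and rank, and each cell $A$ has load $O(b|A|)$. In each team, also join the roots of the trees by a path, in order of rank.

Realize each abstract edge by an edge between the two hosting cells, omitting it if they coincide. A cell $A$ receives $O(b|A|)$ endpoints, which we spread evenly over its points. The degree is therefore $O(b)$. All points of a rank-$j$ cell are within $O(2^j)$ of the anchor. So both traversing an abstract edge between cells of rank at most $j$ and crossing such a cell cost $O(2^j)=O(\tau)$. Climbing a tree costs $O(2^j(1+\tau/2^j))=O(\tau)$. The costs along the path of roots form a geometric series, whose sum is $O(\tau)$.
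\end{proof}

Next we construct the cells and the teams, in two phases.

\emph{First phase.} Start with $U=V$, and let $\Gamma_i(x)$ denote the set of points within $i$ hops of $x$ in the current graph $\Gamma[U]$. For $x\in U$, consider the least $i\ge0$ with $|\Gamma_{i+1}(x)|\le b|\Gamma_i(x)|$. If $|\Gamma_i(x)|\le S$, then $A=\Gamma_i(x)$ is a cell, because $|A|\ge b^i$. In this case call $\Gamma_{i+1}(x)\setminus A$ the \emph{boundary} of $A$, and remove $A$ from $U$. Repeat as long as some $x$ qualifies. At the end,
\begin{equation}\label{growth}
|\Gamma_i(x)|\ge\min\{b^i,S\}\qquad\text{for all }x\in U\text{ and }i\ge0.
\end{equation}

Each $y\in V$ anchors a team. It consists of the cell of $y$, which may be formed in the second phase, and all first-phase cells that have $y$ in their boundary. The team has $b^{O(\tau)}$ cells by the degree bound on $\Gamma$, and a cell $A$ is in at most $(b+1)|A|$ of these teams. Consider an edge of $\Gamma$ with an endpoint outside the final set $U$. When the first of its endpoints was removed, the other was in the same cell or in its boundary. So Lemma \ref{teams} takes care of this edge.

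\emph{Second phase.} Assume that $U\ne\emptyset$. By (\ref{growth}) we may apply Lemma \ref{hubs} to $U$ with $\mu=S$, and $1\le\rho(x)\le6\lceil C\tau\rceil$ for all $x\in U$.

Put $g(x)=\lfloor\rho(x)/60\rfloor$, and take a maximal family of pairwise disjoint sets $\Gamma_{g(c)}(c)$. Extend them to a partition of $U$ by a breadth-first search from their union. By maximality, $x$ is reached within $g(x)$ steps. Let $A$ be the part of $c$ and let $x\in A$. Then $\delta(x,c)\le(\rho(x)+\rho(c))/10$, which implies $\rho(x)\le\frac{11}9\rho(c)$ and $\delta(x,c)<\rho(c)$. Hence $|A|<S$, and (\ref{growth}) gives $\ell(A)\ge1+g(c)\ge\rho(c)/60$. Since $x$ has depth at most $g(c)+g(x)=O(\rho(c))$, the set $A$ is a cell, and
\begin{equation}\label{level}
\rho(x)=O(\ell(A))\qquad\text{for all }x\in A.
\end{equation}

For each power of two $r$, take a maximal subset with pairwise distances at least $r/2$ among the points with $r\le\rho(x)<2r$. Assign each of these points to a chosen point $z$ at distance less than $r/2$. The points assigned to $z$ form a \emph{group}, which has fewer than $S$ points. Attach this group to the hub of $z$, which is within $8r$ of $z$.

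By packing, $2^{O(d)}$ groups are attached to a given hub for each $r$. The $\rho$-values at the ends of an edge of $\Gamma[U]$ differ by a factor of at most $7$, so each group is adjacent in $\Gamma$ to $2^{O(d)}$ groups. Neither bound depends on $C$. There are $O(\log(2Cd))$ values of $r$, while $S\ge2^{Cd}$. Fix $C$ so large that each hub has at most $S$ groups, and these are adjacent to at most $S$ groups in total.

Give each hub $h$ a set of $S$ \emph{ports} in $U\cap B(h,\rho(h))$. These sets are disjoint. Whenever two distinct hubs have adjacent groups, add an edge between unused ports of the two hubs. These edges form a matching, and each has weight $O(\tau)$.

Finally, let $h$ anchor the team of all cells that contain one of its ports or meet one of its groups. There are at most $S+S^2$ such cells. A port or group member $x$ is within $O(\rho(x))$ of $h$, where for ports we use part 3 of Lemma \ref{hubs}. By (\ref{level}), this is indeed a team. A cell $A$ is in at most $2|A|$ of the new teams. An edge of $\Gamma[U]$ either lies within one team, or is spanned by two teams and the edge between their ports. Applying Lemma \ref{teams} to the teams of both phases proves the following.

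\begin{lemma}\label{single}
If $V\subseteq P$ has pairwise distances at least $1$, then there is a graph on $V$ with degree $O(b)$ and edges of weight $O(\tau)$, in which every pair at distance at most $6$ is joined by a path of weight $O(\tau)$.
\end{lemma}

\sub{2.2 ~Selecting the Scales.}
Applying Lemma \ref{single} to the full net of every scale would cost a factor of $\log n$ in the lightness. The next lemma, which holds regardless of the dimension, tells us up to which scale each point is needed.

\begin{lemma}\label{range}
Every finite metric has an $O(1)$-spanner $G$ such that $\sum_vR(v)=O(\mst)$, where $R(v)$ is the largest weight of an edge of $G$ at $v$.
\end{lemma}
\begin{proof}
Initially $G$ is the MST, so $\sum_vR(v)\le2\mst$. A pair has \emph{scale} $r$, a power of two, if its distance is in $(r/2,r]$. Split the scales into four classes according to $\log r$ modulo $4$. We process each class separately, in increasing order of $r$.

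Regard all edges as continuous segments. We maintain an auxiliary weighted tree $T$ and a map $\varphi:T\to G$ that does not increase distances. At the start of each class $T$ is the MST. The invariant is that before scale $r$ is processed, each point of $P$ is within $G$-distance $r$ of $\varphi(T)$. Scale $r$ is processed in three steps.

\emph{Trimming.} Replace $T$ by a minimal closed subtree that is within distance $r$ of all of $T$. Every point of $P$ is now within $2r$ of $\varphi(T)$. If $T$ has become a single point, then all pairs have $G$-distance at most $4r$ and we are done with this scale. Otherwise let $L$ be the number of leaves of $T$. By minimality, a path of length $r$ was removed beyond each leaf. So $T$ has become shorter by at least $Lr$.

\emph{Adding edges.} Let $N$ be a maximal subset of $T$ with pairwise $T$-distances at least $r$. Assign to each $u\in P$ a point $x(u)\in N$ whose image is within $G$-distance $3r$ of $u$. Let $u,v$ be a pair of scale $r$. If $x(u)$ and $x(v)$ are within $100r$ in $T$, then $u$ and $v$ are within $106r$ in $G$. Otherwise call $x(u)$ and $x(v)$ \emph{partners}. Let $a$ be the number of points of $N$ that have a partner. For each of them, $x$, fix one point $p(x)\in P$ to which it is assigned.

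For all partners $x,y$ add the edge $(p(x),p(y))$, whose weight is at most $13r$. This increases $\sum_vR(v)$ by at most $13ar$. The images of partners are now within $19r$ in $G$. Hence all pairs of scale $r$ are spanned with constant stretch.

\emph{Shortening.} The leaves and branch points split $T$ into fewer than $2L$ arcs. At least $a-84L$ points with partners are farther than $20r$ from both ends of their arc. For such a point $x$, let $I(x)$ be the interval of radius $20r$ around it. Greedily choose at least $(a-84L)/81$ of these points with pairwise disjoint intervals, and fix a partner $y(x)$ for each. The point $y(x)$ is not in $I(x)$, and it is in at most one other chosen interval. This defines a loopless digraph of out-degree at most one on the chosen points, and such a digraph is $3$-colorable. Let $X$ be a largest color class. Then $y(x)\notin I(x')$ for all $x,x'\in X$.

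For each $x\in X$ in turn, add to $T$ an arc of length $19r$ from $x$ to $y(x)$, and map it to a shortest path of $G$. The only branch point in $I(x)$ is now $x$, so the cycle just created contains an entire half of $I(x)$. Delete the interior of this half. We obtain a tree that is shorter by $r$. Each deleted point was within $10r$ of a point that remains. So at the end every point of $P$ is within $12r\le16r$ of $\varphi(T)$, and the invariant holds for the next scale.

Altogether $T$ has become shorter by at least $(L+|X|)r=\Omega(ar)$. The total increase of $\sum_vR(v)$ in one class is thus $O(\mst)$.
\end{proof}

\sub{2.3 ~Combining the Scales.}
Take $G$ and $R$ from Lemma \ref{range}, and assume that the minimum distance is $1$. Let $N_0=P$, and let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances at least $2^j$. Put $a_0(v)=v$, and let $a_j(v)$ be a point of $N_j$ within distance $2^j$ of $a_{j-1}(v)$. Then $\delta(v,a_j(v))<2^{j+1}$.

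Obtain $V_j\subseteq N_j$ from the set $\{a_j(v),a_{j+1}(v):R(v)\ge2^j\}$ by discarding the points that have no other point of this set within $6\cdot2^j$. We have
\begin{equation}\label{mass}
\sum_j2^j|V_j|\le4\sum_vR(v)=O(\mst).
\end{equation}
A \emph{node} is a pair $(p,j)$ with $p\in V_j$. On the nodes of level $j$, build the graph of Lemma \ref{single} for $V_j$, scaled by $2^j$. For each point $p$, also join $p$ and its nodes by a \emph{chain}, in increasing order of level.

We now place the nodes at points of $P$. If $p\notin N_{j+4}$, place $(p,j)$ at $p$. A point receives at most four nodes in this way. Otherwise place $(p,j)$ at another point $q\in V_j$ within $6\cdot2^j$ of $p$. Then $q\in N_j\setminus N_{j+3}$, which holds for at most three values of $j$. For each $j$ the point $q$ determines $p$, because points of $N_{j+4}$ are at least $16\cdot2^j$ apart. So each point receives at most seven nodes. Let $H$ be the resulting graph on $P$, without its loops. Its degree is $O(b)$.

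An edge between nodes of level $j$ had weight at least $2^j$, so the placement increases its weight by a factor of at most $13$. A chain edge whose higher end has level $j$ has weight $O(2^j)$. By (\ref{mass}), the lightness of $H$ is $O(b\tau)$.

It remains to span an edge $(u,v)$ of $G$. Let $2^i\le\delta(u,v)<2^{i+1}$, and consider the sequence
\[a_0(u),\ldots,a_i(u),a_i(v),\ldots,a_0(v).\]
For $j<i$, a step between distinct points $a_j(\cdot)$ and $a_{j+1}(\cdot)$ joins two points of $V_j$ at distance at most $2^{j+1}$. The middle step, if nontrivial, joins two points of $V_i$ at distance at most $6\cdot2^i$. A step of level $j$ therefore costs $O(\tau2^j)$ in $H$. Between steps we follow chains, at cost $O(2^j)$ for reaching or leaving level $j$. There are at most two steps per level, so the total is $O(\tau2^i)$.

\begin{theorem}\label{basic}
For every finite metric of doubling dimension $d$ and every integer $b\ge2$, there is a spanner with degree $O(b)$, stretch $O(\tau)$ and lightness $O(b\tau)$, where $\tau=1+d/\log b$.
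\end{theorem}

\section{The Fault-Tolerant Spanner Construction}
Write $s=k+1$. Let $D$ be an integer constant such that the degree in Theorem \ref{basic} is at most $Db$, and let $k_0$ be a sufficiently large constant depending only on $D$. We distinguish two cases, and set
\[
\begin{array}{lll}
b=2, & \mu=2Ds & \text{if $k<k_0$ ($k$ is \emph{small}),}\\
b=\lfloor\sqrt k\rfloor, & \mu=s & \text{if $k\ge k_0$ ($k$ is \emph{large}).}
\end{array}
\]
We assume that $n\ge\mu$; the remaining case is covered in the proof of Lemma \ref{local}. Apply Lemma \ref{hubs} to $P$ with this $\mu$. The weight of the $\mu-1$ edges that follow $x$ on a Hamiltonian cycle is at least $\rho(x)$. Using a cycle of weight at most $2\mst$, we get
\begin{equation}\label{sumrho}
\sum_{x\in P}\rho(x)\le2\mu\cdot\mst.
\end{equation}

\sub{3.1 ~Clusters and Sequences.}
Put $\gamma=1/400$, $K=\max\{2Dk_0,8/\gamma^2\}$ and $\eta=1/(1000K)$. Distinct points $x,y$ are \emph{close} if $\delta(x,y)\le\eta\min\{\rho(x),\rho(y)\}$. Let $F_i(x)$ be the set of points within $i$ hops of $x$ in the graph of close pairs. Since $(1+\eta)^{3K}-1\le1/100$, we have
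\begin{equation}\label{close}
F_{3K}(x)\subseteq B(x,\rho(x)/100),\qquad\text{and hence}\qquad|F_{3K}(x)|<\mu.
\end{equation}
In particular, all $\rho$-values in $F_{3K}(x)$ are within one percent of $\rho(x)$.

\begin{lemma}\label{clusters}
$P$ can be partitioned into \emph{clusters} so that the cluster of each point $x$ is contained in $F_{2K}(x)$, and the following holds. If $k$ is small, close points are in the same cluster. If $k$ is large, every point is close to at most $\gamma k$ points outside its cluster.
\end{lemma}
\begin{proof}
For small $k$ we have $\mu\le K$. By (\ref{close}), each component of the graph of close pairs has fewer than $\mu$ points, and we take these components.

Let $k$ be large. Suppose that some unclustered point $z$ is close to at least $\gamma k/2$ unclustered points. By (\ref{close}) and averaging, there is $1\le i\le K$ for which the \emph{ring} $F_{i+1}(z)\setminus F_{i-1}(z)$ has at most $2k/K$ points. Form a cluster from the unclustered points of $F_i(z)$, and repeat. The points left over become singleton clusters.

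Fix a point $x$. If it is left over, it is close to fewer than $\gamma k/2$ other leftover points. Any other separated close pair $x,y$ lies in the ring of the first cluster that took $x$ or $y$. The clusters whose rings contain $x$ are disjoint subsets of $F_{2K+1}(x)$ of size at least $\gamma k/2$, so there are at most $2/\gamma$ of them. They account for at most $4k/(\gamma K)\le\gamma k/2$ points $y$.
\end{proof}

\begin{lemma}\label{sequences}
$P$ can be partitioned into sequences $v_1,v_2,\ldots$ in which each cluster occupies consecutive positions, in any prescribed order. Each sequence begins with a \emph{head}, which is a union of clusters with at least $\mu$ and at most $2\mu$ points. Moreover:
\begin{itemize}
\item[\rm(S1)] $\delta(v_i,v_j)=O(\rho(v_j))$, and hence $\rho(v_i)=O(\rho(v_j))$, if $i<j$ or if both points are in the head;
\item[\rm(S2)] $\rho(v_j)\ge2\rho(v_i)$ if $j>3\mu$ and $i\le j-\mu$.
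\end{itemize}
\end{lemma}
\begin{proof}
For a hub $h$, the clusters that meet $B(h,\rho(h))$ lie in $B(h,2\rho(h))$ by (\ref{close}). Take a minimal subfamily of them with at least $\mu$ points as the head of a sequence for $h$. These heads are disjoint, and each has fewer than $2\mu$ points. The points in the head of $h$ have $\rho$-values in $[\rho(h)/2,3\rho(h)]$.

In each remaining cluster $X$ choose a point $x$, put $r(X)=\rho(x)$, and assign $X$ to the hub $h$ of $x$. Then $\rho(h)\le r(X)$, and $X\subseteq B(h,5r(X))$. Suppose that some clusters assigned to $h$ have $r$-values within a factor of $8$ of each other and contain at least $\mu$ points. Remove a minimal such family and make it a new sequence, consisting of a head only. When this is no longer possible, append the remaining clusters to the sequence of $h$ by nondecreasing $r$.

Property (S1) follows from the distances to $h$. For (S2), note that $v_{j-\mu}$ is an appended point, and let $r$ be the value of its cluster. The clusters of $v_{j-\mu},\ldots,v_j$ were not removed, so the value of the last one exceeds $8r$. Thus $\rho(v_j)>7r$, whereas $\rho(v_i)\le3r$.
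\end{proof}

\sub{3.2 ~The Local Graph.}
We now connect close pairs and lead every point to a head. A \emph{socket} of a head is a set of $s$ of its points.

\begin{lemma}\label{local}
For a suitable order within the clusters, there is a graph $H_{loc}$ on $P$ with the following properties.
\begin{enumerate}
\item Every edge has weight $O(\rho(x))$ for one of its endpoints $x$.
\item After any $k$ or fewer faults, surviving close pairs have stretch $O(1)$, every survivor $x$ has a path of weight $O(\rho(x))$ to some head, and any two survivors $x,y$ in one head are joined by a path of weight $O(\rho(x))$.
\item Each head has $Db$ sockets, not necessarily disjoint. The degree of a point plus the number of sockets containing it is at most $2k+3$ if $k$ is small, and at most $2k+2$ if $k$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for small $k$]
Here $\mu=O(1)$. Order each cluster by running Kruskal's algorithm on it and concatenating the orders of two components when they merge. All points between $x$ and $y$ lie in a component spanned by edges of weight at most $\delta(x,y)$. So the path from $x$ to $y$ along the order has weight at most $\mu^2\delta(x,y)$.

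Join every two points of a sequence that are at most $s$ positions apart. The degree is at most $2s$. Consecutive survivors are always adjacent, so any two survivors are at most as far apart as along the original sequence. This handles close pairs. By (S1) and (S2), the path $v_1,\ldots,v_j$ has weight $O(\sum_{i\le j}\rho(v_i))=O(\rho(v_j))$. Since each head contains a survivor, properties 1 and 2 follow. For property 3, split the first $\mu$ points into $2D$ disjoint sockets.

If $n<\mu$, the same construction with $P$ as a single cluster and sequence already gives a $k$-FT spanner with degree $2k+2$ and with stretch and lightness $O(1)$.
\end{proof}

\begin{proof}[Proof for large $k$]
Here $\mu=s$. By (\ref{close}), the cluster of a point $x$ and the points close to $x$ together number at most $k$, including $x$ itself. Put $m=\lfloor s/50\rfloor$. The first $4s$ points of a sequence are its \emph{base points}, and the others are its \emph{upper points}. Every head consists of base points.

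\emph{Parents and targets.} An upper point $v_i$ has a \emph{parent}, which is $v_{i-3s}$ if $i\le5s$ and $v_{i-s}$ otherwise. Distinct points have distinct parents. The \emph{tail} of a point $x$ is the path that starts at $x$ and follows parents up to the first base point. By (S2), $\rho$ drops by a factor of at least $2$ in each step, so the tail has weight $O(\rho(x))$. Two tails meet only if one of them contains the start of the other.

We give each point $v_i$ a set $W(v_i)$ of $\min\{i-1,s\}$ earlier points, its \emph{targets}. If $i\le s$, these are all the earlier points. If $i>5s$, they are the $s$ preceding points. For $s<i\le5s$, the set consists of three parts.
\begin{itemize}
\item The $L$ preceding points, where $L\ge s-m$ is the least number for which they include all earlier upper points and all earlier points of the cluster of $v_i$. Note that $L\le s-1$.
\item The parent of $v_i$, if $i>4s$.
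\item \emph{Reserve} points $v_q,v_{q+1},\ldots$, where $q=\lceil(i-s)/10\rceil$, as many as are needed to reach size $s$.
\end{itemize}
There are at most $m$ reserve points, and their positions are at most $s/2$. They precede the first part because $q\le i-s$. If $i>4s$, the parent has position in $(s,2s]$ and the first part has positions above $3s$. So the three parts are disjoint. Each point serves as a reserve point at most $10m$ times.

The targets of an upper point $v_i$ have pairwise disjoint tails. For $i>5s$ this holds because they are $s$ consecutive upper points. For $i\le5s$, the parents of its upper targets have positions strictly between $s$ and $i-3s$, and no target has such a position.

\emph{Exchanging edges.} For an upper point $x$, let $Y(x)$ be the set of points $y$ close to $x$ such that $y\notin W(x)$ and $x\notin W(y)$. Their $\rho$-values are within one percent of $\rho(x)$, so their tails are pairwise disjoint.

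Suppose that the tail of $y\in Y(x)$ meets the tail of a target $w$ of $x$. Then $y$ is in the sequence of $x$. It is not an upper point: two upper points at most $s$ positions apart are in the target relation, and those farther apart are not close, by (S2). So $y$ is a base point, and it is the end of the tail of $w\ne y$. In particular $w$ is determined by $y$. As $\rho(w)\ge2\rho(y)$, the point $w$ is not close to $x$. It is not the parent of $x$ either, since that would give $\rho(x)\ge2\rho(y)$.

Remove all such points $w$ from $W(x)$. Then remove further targets that are neither close to $x$ nor its parent, until $|Y(x)|$ targets have been removed. This is possible because at most $s-2$ points are close to $x$, so at least $|Y(x)|+2$ targets are not. Denote the remaining set by $W'(x)$, and put $W'(x)=W(x)$ for base points.

The graph $H_{loc}$ consists of all close pairs and all edges from a point $x$ to $W'(x)$. It contains all the tails, and property 1 follows from (S1).

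\emph{Fault-tolerance.} Close pairs are adjacent. An upper point $x$ has $s$ neighbors, namely $W'(x)\cup Y(x)$, whose tails are pairwise disjoint. One of these tails has no fault. So if $x$ survives, it reaches a base point along a path of weight $O(\rho(x))$, and that point has $\rho$-value $O(\rho(x))$.

From a surviving base point $v_i$ with $i>s$, move to its earliest surviving target $v_{i'}$. If $i'\ge i-(s-m)$, then all positions in $[i-(s-m),i')$ are faulty. So either $i'\le s$, or the next such move goes below position $i-(s-m)$. After $O(1)$ moves, each of weight $O(\rho(v_i))$, we are among the first $s$ points. These lie in the head and form a clique. Property 2 follows.

\emph{Degrees.} An upper point $x$ is adjacent only to $W'(x)\cup Y(x)$ and to points among the next $s$ positions. Its degree is at most $2s=2k+2$.

Now let $v_i$ be a base point, and let $c_i$ be the number of later points in its cluster. Its neighbors are of the following kinds:
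\begin{itemize}
\item its $\min\{i-1,s\}$ targets, which include the earlier points of its cluster;
\item points among the next $\max\{s-i,s-m,c_i\}$ positions;
\item at most one point whose parent it is;
\item at most $10m$ points that use it as a reserve point, and only if $i\le s/2$;
\item at most $\gamma k$ close points in other clusters.
\end{itemize}
If $i\le s/2$, its degree is at most $3s/2+1+10m+\gamma k$. If $i>s/2$ and $c_i\le s-m$, its degree is at most $2s-m+1+\gamma k$. For $k\ge k_0$, both bounds are at most $2s-Db$. In the remaining case, $i>s/2$ and $c_i>s-m$, call $v_i$ \emph{heavy}. Here the second and last kinds together number at most $k-1$, so the degree is at most $2s-1$.

It suffices to find $s$ points in the head that are not heavy, since all $Db$ sockets can then be this set. If none of the first $s$ points is heavy, take them. Otherwise some $v_i$ with $s/2<i\le s$ is heavy. Its cluster lies in the head, extends beyond position $1.4s$, and contains at most $m$ heavy points. No earlier cluster has a heavy point, as that cluster would extend beyond position $s$. So the head has more than $1.4s-m\ge s$ points that are not heavy.
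\end{proof}

\sub{3.3 ~Connecting the Heads.}
Call the first point of each sequence its \emph{leader}. On the leaders define the metric
\[\delta'(p,q)=\delta(p,q)+\rho(p)+\rho(q)\qquad(p\ne q).\]

We claim that $\delta'$ has doubling dimension $O(d)$. Consider the leaders other than $p$ in a $\delta'$-ball of radius $r$ around $p$. Those with $\rho\le r/8$ are covered by $2^{O(d)}$ sets of $\delta$-diameter at most $r/4$, and hence of $\delta'$-diameter at most $r/2$. For each of the others, (S1) shows that its head has at least $\mu$ points that lie within $O(r)$ of $p$ and have $\rho$-values $\Omega(r)$. Cover all these points by $2^{O(d)}$ sets whose diameter is smaller than each of these $\rho$-values. Each set contains fewer than $\mu$ of the points. So there are only $2^{O(d)}$ such leaders, which proves the claim.

By (S1) and (\ref{sumrho}), the $\rho$-values of the leaders sum to $O(\mst)$. Shortcutting a Hamiltonian cycle of weight at most $2\mst$ shows that the leaders have a spanning tree of $\delta'$-weight $O(\mst)$.

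Apply Theorem \ref{basic} to $\delta'$. We get a graph $H_0$ on the leaders with degree at most $Db$, stretch $O(\tau)$ and $\delta'$-weight $O(b\tau)\cdot\mst$, where $\tau=1+d/\log b$. For each edge $(p,q)$ of $H_0$, take an unused socket in the head of $p$ and one in the head of $q$, and join them by a perfect matching. By (S1), each of its $s$ edges has weight $O(\delta'(p,q))$. Our spanner $H_{FT}$ is the union of $H_{loc}$ and these matchings.

The degree of $H_{FT}$ is bounded by property 3 of Lemma \ref{local}. By property 1 and (\ref{sumrho}), $H_{loc}$ has lightness $O(s\mu)=O(s^2)$. The matchings have lightness $O(sb\tau)=O(s^{3/2}\tau)$.

Finally, let $x,y$ survive a set of at most $k$ faults. If they are close, we are done by property 2. Otherwise $\rho(x)$ and $\rho(y)$ are both $O(\delta(x,y))$. By property 2, the two points reach heads along paths of weight $O(\delta(x,y))$. The leaders $p,q$ of these heads satisfy $\rho(p),\rho(q),\delta'(p,q)=O(\delta(x,y))$. Follow a shortest path from $p$ to $q$ in $H_0$. In the matching of each of its edges, at least one of the $s$ edges survives. Crossing the head of a leader $z$ costs $O(\rho(z))$. Since $\rho(z)$ is part of the $\delta'$-weight of every edge at $z$, the total weight is $O(\tau)\cdot\delta(x,y)$.

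\begin{theorem}\label{main}
There is an absolute constant $k_0$ for which the following holds. For every $n$-point metric of doubling dimension $d$ and every integer $0\le k\le n-2$, there is a $k$-FT spanner with stretch $t=O(1+d/\log(k+2))$, lightness $O((k+1)^2+(k+1)^{3/2}t)$ and degree at most $2k+3$. If $k\ge k_0$, the degree is at most $2k+2$.
\end{theorem}

\section{Lower Bounds}
The following simple examples show that Theorem \ref{main} is tight in the sense stated in the introduction.

\sub{4.1 ~Degree.}
Fix any stretch $t$, and consider the points $x_i=(t+2)^i$, $1\le i\le n$, on the line. Suppose that in a $k$-FT $t$-spanner some $x_i$ with $i\ge k+2$ has at most $k$ neighbors to its left. Delete these neighbors. Some $x_j$ with $j<i$ survives, and every remaining edge at $x_i$ has weight at least $(t+1)x_i>t(x_i-x_j)$, a contradiction. So the spanner has at least $(k+1)(n-k-1)$ edges. For $n>2(k+1)^2$ its average degree exceeds $2k+1$, and its degree is at least $2k+2$. For $k=0$, it is well known that degree $2$ forces unbounded stretch on the square grid \cite[Section 20.1]{NS07}.

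\sub{4.2 ~Stretch and Lightness.}
The uniform metric on $2^d$ points has doubling dimension at most $d$. In a graph of degree $\Delta$, at most $(\Delta+1)^i$ points are within $i$ hops of a given point. Hence the stretch is at least $d/\log(\Delta+1)$.

The bound on the lightness is known \cite{CZ03}. Every point of a $k$-FT spanner has at least $k+1$ neighbors. For points on the line with unit spacing, the edges at each point therefore have total weight $\Omega(k^2)$.

\begin{theorem}\label{lower-thm}
For any $k$ and $t$, there are point sets on the line for which every $k$-FT $t$-spanner has degree at least $2k+2$, and point sets on the line for which every such spanner has lightness $\Omega(k^2)$. For any integers $d\ge1$ and $\Delta\ge2$, there is a metric of doubling dimension at most $d$ for which every spanner of degree $\Delta$ has stretch $\Omega(1+d/\log\Delta)$.
\end{theorem}\label{lower}

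\noindent{\bf Remark:} Two gaps remain. We do not know whether degree $2k+2$ suffices for $1\le k<k_0$, or whether the term $(k+1)^{3/2}t$ can be removed from the lightness.

\end{document}
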